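\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\prcat}{\mathtt{PRCatSpec}}
\DeclareMathOperator{\cone}{\mathtt{Cone}}
\DeclareMathOperator{\psr}{pSR}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\dom}{dom}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sin}[1]{\Sigma^{\mathrm{in}}_{#1}}
\newcommand{\Pin}[1]{\Pi^{\mathrm{in}}_{#1}}
\newcommand{\res}{{\upharpoonright}}

\title{Primitive recursive categoricity spectra on a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the primitive recursive categoricity spectrum of every countable structure in a finite language, relative to all sufficiently large oracles $X$. If the Scott rank with parameters is a successor $\alpha$, then the spectrum is $\cone(\Delta^0_\alpha(X))$, unless $\alpha=1$ and the structure is punctually categorical. At each limit rank there are $\aleph_1$ further spectra, governed by a second ordinal invariant. The spectra are well-ordered by reverse inclusion in type $\omega_1\cdot\omega_1$. We also identify the structures that have a degree of punctual categoricity on a cone.
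\end{abstract}

\maketitle

\section{Introduction}

A basic task of computable structure theory is to measure how hard it is to find isomorphisms between presentations of a structure. The usual measure is the \emph{categoricity spectrum}, the set of Turing degrees that compute isomorphisms between all computable copies. Its least element, if there is one, is the \emph{degree of categoricity} \cite{fkm10}. Specially built structures can have very irregular spectra, but familiar structures do not. Csima and Harrison-Trainor \cite{cht17} explained this: \emph{on a cone}, that is, relative to every sufficiently powerful oracle, each countable structure has a degree of categoricity, and that degree is an iterated jump. Since arguments about familiar structures relativise, a classification on a cone lists the behaviours that such arguments can exhibit.

Punctual structure theory \cite{kmn17} poses the same problem with unbounded search forbidden. The corresponding spectra were introduced in \cite{km21,bk21}. Bazhenov, Koh and Ng computed them for many equivalence structures, linear orders, Boolean algebras and trees \cite{bkn26a}, and for injection structures \cite{bkn26b}. Their results follow a pattern. When a structure is not punctually categorical and $n$ is least such that it is relatively $\Delta^0_n$-categorical, its spectrum tends to consist of the degrees that primitive recursively compute every $\Delta^0_n$ function. These results concern $n\leq 3$, each has its own construction, and \cite[Theorem 3.1]{bkn26b} shows that there are exceptions. On a cone, the only earlier result that we know is the description of the punctually categorical structures by Kalimullin, Melnikov and Montalb\'an \cite{kmm21}.

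In this article we classify all the spectra on a cone. The pattern turns out to hold for every structure at every successor level. At limit levels it fails, and a hierarchy appears that has no counterpart in the Turing degrees.

\subsection{Preliminaries}

Structures are countably infinite, have domain $\omega$, and are in a finite language; constants count as functions of arity $0$. We identify a structure with the function that lists the values of its relations and operations. For total functions, $f\leq_{PR}g$ means that $f=\Psi^g$ for a primitive recursive scheme $\Psi$, and the resulting degrees are the \emph{PR-degrees} \cite{km21}. A structure $B$ is \emph{$X$-punctual} if $B\leq_{PR}X$. The next definition relativises those of \cite{bk21}.

\begin{definition}
For an $X$-punctual structure $A$, let $\prcat^X(A)$ be the set of PR-degrees $\mathbf d\geq_{PR}X$ such that every $X$-punctual $B\cong A$ admits an isomorphism $h:A\to B$ with $h\oplus h^{-1}\leq_{PR}\mathbf d$. Its least element, if any, is the \emph{degree of punctual categoricity} of $A$ relative to $X$.

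For a set $I$ of functions, $\cone(I)$ is the set of PR-degrees above all members of $I$. We write $\cone(f)$ for $\cone(\{f\})$, and $\Delta^0_\alpha(X)$ for the set of total functions that are $\Delta^0_\alpha$ in $X$.
\end{definition}

A statement about $X\in\omega^\omega$ holds \emph{on a cone} if there is $Y$ such that it holds for all $X\geq_{PR}Y$. Countably many statements that hold on cones hold together on a cone. We may therefore assume that $X$ has primitive recursive access to any fixed countable amount of information, such as $A$ itself or a presentation of a countable ordinal. We say that $A$ is \emph{punctually categorical on a cone} if $\prcat^X(A)=\cone(X)$ on a cone.

Our conventions on the hyperarithmetical hierarchy and on the infinitary formulas $\Sin\alpha$, $\Pin\alpha$ are those of \cite{ak00}. The word \emph{orbit} always refers to the automorphism group. The \emph{rank} $\psr(A)$ is the Scott rank with parameters: the least $\alpha\geq1$ such that, for some finite tuple $c$, every orbit of a tuple in $(A,c)$ is $\Sin\alpha$-definable over $c$. We use three known facts.

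\begin{fact}[{\cite[Theorem 10.14]{ak00}}, relativised]\label{fact:upper}
If $\psr(A)\leq\alpha$, then on a cone any two $X$-computable copies of $A$ are $\Delta^0_\alpha(X)$-isomorphic. Hence $\cone(\Delta^0_\alpha(X))\subseteq\prcat^X(A)$.
\end{fact}

\begin{fact}[{\cite[Theorem 1.1]{mon15}}]\label{fact:free}
If $1\leq\alpha<\psr(A)$, then for every tuple $c$ there are $r\geq1$ and a nonempty set $F\subseteq A^r$ that is $\Pin\alpha$-definable over $c$ and has no nonempty subset that is $\Sin\alpha$-definable over $c$.
\end{fact}

Here $F$ is the set of realisations of a $\Pin\alpha$-type of $(A,c)$ that is not $\Sin\alpha$-supported.

\begin{fact}[\cite{mar75}]\label{fact:det}
Every game on $\omega$ with a Borel payoff set is determined.
\end{fact}

The main theorem involves two objects defined in Section \ref{sec:limit}. For a limit ordinal $\lambda$, the function $J^X_\lambda$ finds least elements of sets that are $\Sigma^0_\beta(X)$ for some $\beta<\lambda$. The function $U^X_{\lambda,\delta}$ is universal for computations that consult $J^X_\lambda$ while counting down from an ordinal below $\delta$. The \emph{depth} $\delta(A)$ of a structure of limit rank is a nonzero countable ordinal or $\infty$. It measures the length of the countdown needed to identify an orbit.

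\begin{theorem}\label{thm:main}
Let $A$ be a structure of rank $\alpha$.
\begin{enumerate}[label=(\roman*)]
\item If $\alpha=1$, then either $A$ is punctually categorical on a cone, or $\prcat^X(A)=\cone(\Delta^0_1(X))$ on a cone.
\item If $\alpha>1$ is a successor, then $\prcat^X(A)=\cone(\Delta^0_\alpha(X))$ on a cone.
\item If $\alpha$ is a limit and $\delta(A)=\infty$, then $\prcat^X(A)=\cone(\Delta^0_\alpha(X))$ on a cone.
\item If $\alpha$ is a limit and $\delta(A)<\infty$, then $\prcat^X(A)=\cone(U^X_{\alpha,\theta})$ on a cone, where $\theta$ is the largest ordinal of the form $\omega^{\omega\cdot\varepsilon}$ with $\theta\leq\delta(A)$.
\end{enumerate}
Every spectrum on this list occurs, and any two of them differ on a cone.
\end{theorem}

Section \ref{sec:tools} develops the method. Sections \ref{sec:succ}, \ref{sec:one} and \ref{sec:limit} treat successor rank, rank one and limit rank. Section \ref{sec:degrees} proves the last sentence of the theorem and describes the degrees of punctual categoricity. All our results are on a cone, so they do not replace the unrelativised theorems of \cite{bkn26a,bkn26b}.

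\section{Punctual copies from games}\label{sec:tools}

To bound a spectrum from below, we must build a copy without delay, and recover a given function from its isomorphisms without search. Determinacy will take care of the first difficulty, because a strategy in a game moves without delay. What remains is a fixed point problem with no effectivity requirement, which we solve by forcing.

Fix $A$. Let $\Mod$ be the space of structures in its language, a product of copies of $\{0,1\}$ and $\omega$. A \emph{copy} is a member of $\Mod$ isomorphic to $A$. A tuple $b$ in a copy $B$ \emph{corresponds} to a tuple $c$ in $A$ if $(B,b)\cong(A,c)$.

\begin{definition}
A \emph{decoder} is a Borel map $D$ from the set of copies to $\omega^\omega$ for which there is a function $Y$ such that $D(B)\leq_{PR}Y\oplus h\oplus h^{-1}$ for every copy $B$ and every isomorphism $h:A\to B$.
\end{definition}

The set of copies and the relation of correspondence are Borel, by Scott's theorem. Given $h$, we find a tuple $c$ corresponding to $b$ by applying $h^{-1}$. Thus a decoder may use any information that depends only on the orbit of $c$, since a table of it can be put into $Y$.

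\begin{lemma}\label{lem:game}
Let $D$ be a decoder, and let $G$ be a Borel map from a Borel set $\dom G\subseteq\omega^\omega$ to $\omega^\omega$. Suppose that for every continuous $\sigma:\Mod\to\dom G$ there is a copy $B$ with $D(B)=G(\sigma(B))$. Then on a cone, if $X\in\dom G$, every degree in $\prcat^X(A)$ is above $G(X)$.

If we assume only that $D(B)\geq G(\sigma(B))$ pointwise, then every such degree is above a majorant of $G(X)$.
\end{lemma}

\begin{proof}
Players I and II alternately play the values of $Z\in\omega^\omega$ and of $B\in\Mod$. Player II wins if $Z\notin\dom G$, or if $B$ is a copy and $D(B)=G(Z)$. The payoff is Borel. A winning strategy for I would give a continuous $\sigma:\Mod\to\dom G$ contradicting the hypothesis. So II has a winning strategy $\tau$.

Let $X\geq_{PR}\tau\oplus Y\oplus A$ lie in $\dom G$, and let $B$ be the response of $\tau$ to $X$. Each value of $B$ is obtained by applying $\tau$ to an initial segment of $X$ of known length, so $B$ is an $X$-punctual copy. Every degree in $\prcat^X(A)$ is above $Y\oplus h\oplus h^{-1}$ for some isomorphism $h:A\to B$, and hence above $D(B)=G(X)$. The second statement has the same proof.
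\end{proof}

The forcing below is that of Vaught \cite{vau74} and of Ash, Knight, Manasse and Slaman \cite{akms89}. We allow the finite approximation to be moved inside a definable set, which gives a boldface version of Montalb\'an's game metatheorem \cite{mon}. From now on $c,p,q$ denote tuples of distinct elements of $A$, and $p\subseteq q$ means that $q$ extends $p$. An \emph{enumeration} is a bijection $f:\omega\to A$, and $B_f$ is the copy for which $f:B_f\to A$ is an isomorphism.

A \emph{cell of level $0$} is the subset of $\Mod$ given by finitely many statements of the forms $R(\bar\imath)$, $\neg R(\bar\imath)$ and $F(\bar\imath)=j$. A \emph{cell of level $\beta\geq1$} is the complement of a countable union of cells of lower levels, called its \emph{constituents}. Cells always come with such descriptions. For $\beta\geq 1$, the cells of level $\beta$ are the $\boldsymbol\Pi^0_\beta$ sets, and the countable unions of cells of level $<\beta$ are the $\boldsymbol\Sigma^0_\beta$ sets. A family of cells is \emph{full} if it is countable, contains all cells of level $0$, and contains the constituents of its members.

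A tuple $p$ \emph{forces} a cell of level $0$ if its statements mention only numbers below $|p|$ and hold in $A$ when $i$ is read as $p(i)$. It forces a cell of positive level if no $q\supseteq p$ forces a constituent. Forcing persists under extension. By induction, the tuples of a given length that force a cell of level $\beta$ form a $\Pin\beta$-definable set, quantifier-free if $\beta=0$. The cells \emph{opposed} to $C$ are its constituents if $C$ has positive level, and the cells of level $0$ disjoint from $C$ otherwise. No tuple forces both $C$ and an opposed cell.

A \emph{condition} is a nonempty set $P$ of tuples of a common length. It is a \emph{$\gamma$-condition} if it is $\Sin\gamma$-definable without parameters. Write $Q\leq P$ if every tuple in $Q$ extends one in $P$. A condition forces a cell if all its tuples do. A tuple or condition \emph{decides} $C$ if it forces $C$ or forces a cell opposed to $C$. To \emph{lengthen} a condition is to replace it by the set of all extensions of its tuples of some greater length. This preserves being a $\gamma$-condition.

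\begin{lemma}\label{lem:force}
\begin{enumerate}[label=(\alph*)]
\item If $P$ is a $\gamma$-condition, $p\in P$, and $q\supseteq p$ forces a cell $C$ of level $<\gamma$, then some $\gamma$-condition $Q\leq P$ contains $q$ and forces $C$.
\item Suppose that $P_0\geq P_1\geq\cdots$ and that each member of a full family $\mathcal C$ is decided by some $P_s$. Then there is a unique $B\in\Mod$, the \emph{limit} of the sequence, such that for all $C\in\mathcal C$,
\[B\in C\iff\text{some }P_s\text{ forces }C.\]
If tuples $p_s\in P_s$ converge pointwise to an enumeration $f$, then $B=B_f$.
\item Every tuple has an extension deciding any given cell. If countably many cells cover $\Mod$, then every tuple has an extension forcing one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Q$ consist of the tuples of length $|q|$ that extend a member of $P$ and force $C$.

(b) The conditions are nonempty and descending, so we never have a cell forced by one of them and an opposed cell forced by another. A condition deciding the cell $F(\bar\imath)=0$ forces some value for $F(\bar\imath)$, and likewise for relations. These values define $B$, and the equivalence holds at level $0$. Now let $C$ have positive level. If some $P_s$ forces $C$, then no $P_t$ forces a constituent, so $B\in C$ by induction. Otherwise some $P_s$ forces a constituent, so $B\notin C$ by induction. Finally, if $p_s\to f$, then every forced statement of level $0$ holds in $B_f$.

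(c) The first claim is immediate at positive levels. At level $0$, extend the tuple far enough along any enumeration. For the second claim, put the given cells into a full family, and extend the tuple repeatedly so as to decide all its members. Apply (b) to the resulting one-element conditions. The limit lies in one of the given cells, which is therefore forced.
\end{proof}

The point of (b) is that, once we decide a cell, we know whether the final structure will belong to it. This remains so however the current tuple is later moved inside the current condition.

\section{Structures of successor rank}\label{sec:succ}

We transmit a number through the position at which a definable set is first realised. To control that position, we move the current tuple so as to destroy all earlier realisations. The gluing of chains in \cite[Theorem 2.3]{bkn26b} is an instance of this idea.

\begin{lemma}\label{lem:send}
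Let $1\leq\alpha_n<\psr(A)$ for all $n\in\omega$. There are a decoder $D$ and a relation ``$c'$ sends $k$ over $c$ in round $n$'', implying $c\subsetneq c'$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $c_0$ is empty and each $c_{n+1}$ sends $k_n$ over $c_n$ in round $n$, then $f=\bigcup_nc_n$ is an enumeration and $D(B_f)(n)=k_n$ for all $n$.
\item If an $\alpha_n$-condition $P$ contains an extension of $c$, then for every $k$, some $\alpha_n$-condition $Q\leq P$ contains a tuple that sends $k$ over $c$ in round $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $c$ and $n$, apply Fact \ref{fact:free} with $\alpha=\alpha_n$. We get $r$, a set $F\subseteq A^r$, and a $\Pin{\alpha_n}$ formula $\varphi(\bar x,\bar y)$ such that $\varphi(c,\bar y)$ defines $F$. Choose $r$ and $\varphi$ to depend only on $n$ and the orbit of $c$.

\medskip
\emph{The decoder:} Given a copy $B$, let $\ell_0=0$. Given $\ell_n$, let $c$ correspond to $b=(0,\dots,\ell_n-1)$, and take $r,\varphi$ as above. Let $M$ be least such that $B\models\varphi(b,\bar y)$ for some $\bar y$ with entries below $M$. Write $M=r\langle k,t\rangle+j$ with $1\leq j\leq r$, and put
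\[D(B)(n)=k,\qquad \ell_{n+1}=r\langle k,t\rangle+r+1.\]
Given $h:A\to B$, take $c=h^{-1}(b)$. The $h$-image of any member of $F$ bounds the search for $M$, and each candidate $\bar y$ is tested by applying $h^{-1}$ and consulting a table. So $D$ is a decoder.

\medskip
\emph{Sending a number:} Say that $c'\supseteq c$ sends $k$ over $c$ in round $n$ if the element $n$ of $A$ occurs in $c'$, and there is $N=r\langle k,t\rangle\geq|c|$ such that
\begin{itemize}
\item $|c'|=N+r+1$, and
\item $F$ contains a tuple of entries of $c'\res(N+r)$, but no tuple of entries of $c'\res N$.
\end{itemize}
Then (a) follows, since $\ell_n=|c_n|$ by induction.

For (b), choose $t$ so that $N=r\langle k,t\rangle$ is at least the length of $P$, and lengthen $P$ to $N$. Consider in turn each $I\in\{0,\dots,N-1\}^r$, and write $q_I$ for the $r$-tuple of entries of $q$ at the positions $I$. The set $\{q_I: c\subseteq q\in P\}$ is nonempty and $\Sin{\alpha_n}$-definable over $c$, so it is not contained in $F$. Replace $P$ by
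\[\{q\in P: A\models\neg\varphi(q\res|c|,q_I)\}.\]
This is again an $\alpha_n$-condition containing an extension of $c$. After all $I$ have been treated, take such an extension $q$. Extend it to length $N+r$ so as to include the entries of a member of $F$, and by one more entry so as to include $n$. This is $c'$. Obtain $Q$ by lengthening $P$.
\end{proof}

Together with Fact \ref{fact:upper}, the next theorem gives Theorem \ref{thm:main}(ii).

\begin{theorem}\label{thm:succ}
If $1\leq\alpha<\psr(A)$, then $\prcat^X(A)\subseteq\cone(\Delta^0_{\alpha+1}(X))$ on a cone.
\end{theorem}

\begin{proof}
There are countably many $\boldsymbol\Sigma^0_{\alpha+1}$ sets $\Gamma\subseteq\omega^\omega\times\omega^2$ such that, on a cone, each function in $\Delta^0_{\alpha+1}(X)$ has some section $\Gamma_X$ as its graph. Fix one such $\Gamma$. Let $G(Z)$ be the function with graph $\Gamma_Z$, defined whenever $\Gamma_Z$ is the graph of a total function. Let $D$ be the decoder of Lemma \ref{lem:send} with $\alpha_n=\alpha$ for all $n$. By Lemma \ref{lem:game}, it suffices to find, for a given continuous $\sigma:\Mod\to\dom G$, a copy $B$ with $D(B)=G(\sigma(B))$.

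Each set $\{B:G(\sigma(B))(n)=k\}$ is a countable union of cells of level $\alpha$. So for each $n$ there are cells $E_{n,j}$ of level $\alpha$ covering $\Mod$, and numbers $v_{n,j}$, such that $G(\sigma(B))(n)=v_{n,j}$ on $E_{n,j}$. Let $C_0,C_1,\dots$ list a full family of cells of level $<\alpha$ that contains the constituents of all the $E_{n,j}$.

\medskip
\emph{Construction:} At the start of a stage we have tuples $c_0,\dots,c_m$, numbers $k_0,\dots,k_{m-1}$, and an $\alpha$-condition $P$ containing $c_m$. The tuple $c_0$ is empty, and $c_{n+1}$ sends $k_n$ over $c_n$ in round $n$. Initially $m=0$ and $P=\{c_0\}$. Stage $s$ has three steps.
\begin{description}
\item[Step 1] By Lemma \ref{lem:force}, replace $P$ by an $\alpha$-condition below it that decides $C_s$ and contains an extension of $c_m$.
\item[Step 2] For each $n$, let $j_n[s]$ be the least $j<s$ such that $P$ forces no constituent of $E_{n,j}$, or $s$ if there is no such $j$.
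\item[Step 3] Let $n$ be least such that $n=m$ or $k_n\neq v_{n,j_n[s]}$. Discard $c_i$ for $i>n$, and set $k_n=v_{n,j_n[s]}$. By Lemma \ref{lem:send}(b), replace $P$ by an $\alpha$-condition below it containing a tuple $c_{n+1}$ that sends $k_n$ over $c_n$ in round $n$. Set $m=n+1$.
\end{description}

\medskip
\emph{Verification:} The conditions descend and decide every $C_s$, so they have a limit $B$. This does not depend on the convergence of the tuples $c_n$. By Lemma \ref{lem:force}(b), $B\notin E_{n,j}$ if and only if a constituent of $E_{n,j}$ is eventually forced. Hence $j_n[s]$ converges to the least $j$ with $B\in E_{n,j}$, and $v_{n,j_n[s]}$ converges to $G(\sigma(B))(n)$.

Suppose that Step 3 no longer chooses any number below $n$, and that $j_n[s]$ has settled. Then Step 3 chooses $n$ at most once more. By induction, each $c_{n+1}$ and $k_n$ reaches a final value, and the final $k_n$ is $G(\sigma(B))(n)$. By Lemma \ref{lem:send}(a), the final tuples form an enumeration $f$ with $D(B_f)=G(\sigma(B))$. At the end of each stage $c_m\in P$, and these tuples converge to $f$. Therefore $B=B_f$, as required.
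\end{proof}

\section{Structures of rank one}\label{sec:one}

At rank one there is no lower level at which to apply Fact \ref{fact:free}. Compactness takes its place. The following is Theorem \ref{thm:main}(i); for a model-theoretic description of the first alternative, see \cite{kmm21}.

\begin{theorem}\label{thm:one}
If $\psr(A)=1$, then either $A$ is punctually categorical on a cone, or $\prcat^X(A)=\cone(\Delta^0_1(X))$ on a cone. The second alternative holds whenever $A$ has infinitely many orbits of elements.
\end{theorem}

\begin{proof}
Naming a tuple $c$ does not change the spectrum on a cone. Indeed, every $X$-punctual copy of $A$ expands to one of $(A,c)$. Conversely, if $(B,b)\cong(A,c)$, then any isomorphism $h:A\to B$ can be corrected by an automorphism taking $c$ to $h^{-1}(b)$. One such automorphism for each tuple in the orbit of $c$, with its inverse, can be included in the base of the cone.

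We may thus list the orbits of all finite tuples, with the $i$th orbit defined by a finitary existential formula $\psi_i$ without parameters. We take the $\psi_i$ to have no nested terms.

\medskip
\emph{The waiting time of a copy:} For a copy $B$, let $M_B(m)$ be the least $M\geq m$ such that, for every tuple $b$ of length at most $m$ with entries below $m$:
\begin{enumerate}[label=(\arabic*)]
\item for some $i<M$, the formula $\psi_i(b)$ holds with witnesses below $M$;
\item for each $i<m$ with $B\models\exists y\,\psi_i(b,y)$, there is $y<M$ such that $\psi_i(b,y)$ holds with witnesses below $M$.
\end{enumerate}
Whether $M$ has these properties in $B_f$ depends only on $f\res M$. The map $B\mapsto M_B$ is a decoder, since the $h$-images of witnesses in $A$ bound the search for $M$.

Conversely, there is a fixed $Y$ such that $Y$, $B$ and any majorant of $M_B$ together primitive recursively compute an isomorphism $A\to B$ and its inverse. To see this, run the back-and-forth construction on corresponding tuples $c$ and $b$. Given a new $a\in A$, look up the index $i$ of the orbit of $ca$, and use (2) to bound the search for an image of $a$. Given a new $y\in B$, use (1) to bound the search for the orbit of $by$, and look up a preimage of $y$.

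\medskip
\emph{Tame copies:} Let $z_0=1$ and $z_{s+1}=z_s+1+\sum_F z_s^{\operatorname{arity}(F)}$, where $F$ ranges over the function symbols. Call a structure \emph{tame} if, for every $s$, its functions take arguments below $z_s$ to values below $z_{s+1}$. The tame structures form a compact subset of $\Mod$. Call an enumeration $f$ tame if $B_f$ is tame, and call its initial segments of the lengths $z_s$ tame tuples. Every tuple of length $1$ is tame. A tame tuple of length $z_s$ extends to one of length $z_{s+1}$ containing any prescribed element: add that element and the missing function values, and pad. There are now two cases.

\medskip
\emph{Case 1:} For some tame tuple $c$ and some function $g$, we have $M_{B_f}\leq g$ for all tame enumerations $f\supseteq c$.

Let $B$ be an $X$-punctual copy, and fix a tuple $b$ corresponding to $c$. List $B$ again, starting with $b$. To pass from length $z_s$ to $z_{s+1}$, add the missing function values and then pad with the least unused numbers. This listing and its inverse are primitive recursive in $X$. It turns $B$ into an $X$-punctual copy $B_f$ with $f\supseteq c$ tame. If $X\geq_{PR}Y\oplus g$, we obtain an isomorphism that is primitive recursive in $X$ in both directions. So $A$ is punctually categorical on a cone.

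If $|c|=z_s$, then any element of $A$ can be placed below $z_{s+1}$ by a tame $f\supseteq c$. By (1), Case 1 therefore implies that there are only finitely many orbits of elements.

\medskip
\emph{Case 2:} For every tame tuple $c$ there is a least $m(c)$ such that $M_{B_f}(m(c))$ is unbounded as $f$ ranges over the tame enumerations extending $c$.

Put $m(c)=0$ for other tuples. Then $m(c)$ depends only on the orbit of $c$. Define a decoder as follows. Let $\ell_0=1$. Given $\ell_n$, let $c$ correspond to $(0,\dots,\ell_n-1)$, let $t$ be least with $z_t\geq\max\{\ell_n,M_B(m(c))\}$, and put $D(B)(n)=\ell_{n+1}=z_{t+1}$.

For every function $g$ there is a tame copy $B$ with $D(B)\geq g$. Start with any $c_0$ of length $1$. Given a tame $c_n$, choose a tame $f\supseteq c_n$ with $M_{B_f}(m(c_n))\geq g(n)$, and compute $t$ from $|c_n|$ and this value as the decoder does. Let $c_{n+1}$ be a tame extension of $f\res z_t$ of length $z_{t+1}$ containing $n$. Every enumeration extending $c_{n+1}$ gives the same value of $M(m(c_n))$ as $f$. So $\bigcup_n c_n$ yields the required copy.

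Now fix a Turing functional $\Phi$. When $\Phi^Z$ is total, let $G(Z)(n)$ be the least $t$ such that $\Phi^{Z\res t}(n)$ halts within $t$ steps. For continuous $\sigma:\Mod\to\dom G$, the map $B\mapsto G(\sigma(B))(n)$ is continuous, so it has a bound $g(n)$ on the compact set of tame structures. A tame copy with $D(B)\geq g$ then satisfies $D(B)\geq G(\sigma(B))$. By Lemma \ref{lem:game}, on a cone, if $\Phi^X$ is total then every degree in $\prcat^X(A)$ is above a majorant of $G(X)$, and hence above $\Phi^X$. There are countably many $\Phi$, and Fact \ref{fact:upper} gives the other inclusion.
\end{proof}

The injection structure of \cite[Theorem 3.1]{bkn26b} has rank one and infinitely many cycle lengths. Its exceptional behaviour therefore disappears on a cone.

\section{Structures of limit rank}\label{sec:limit}

Fix a countable limit ordinal $\lambda$, a cofinal sequence $1\leq\lambda_0<\lambda_1<\cdots$, and an oracle $Y_\lambda$ computing a presentation of $\lambda$ together with this sequence. For $Z\in\omega^\omega$, let $W^Z_{k,e}$ be the $e$th $\Sigma^0_{\lambda_k}(Z\oplus Y_\lambda)$ subset of $\omega$ in the standard uniform listing. Define $J^Z=J^Z_\lambda$ by
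\[J^Z(\langle k,e\rangle)=\begin{cases}1+\min W^Z_{k,e}&\text{if }W^Z_{k,e}\neq\emptyset,\\0&\text{otherwise.}\end{cases}\]
The fibres of $Z\mapsto J^Z(\langle k,e\rangle)$ are $\boldsymbol\Sigma^0_{\lambda_k+1}$. On a cone, $J^X\equiv_TX^{(\lambda)}$, so $\Delta^0_\lambda(X)$ is the set of total functions computable from $J^X$. By the $s$-$m$-$n$ theorem, for $\beta<\lambda$, every function in $\Delta^0_\beta(X)$ is primitive recursive in $J^X$. This applies in particular to all total $X$-computable functions.

Given a continuous $\sigma:\Mod\to\omega^\omega$, write each set $\{B:J^{\sigma(B)}(\langle k,e\rangle)=v\}$ as a countable union of cells of level at most $\lambda_k$. Let $\mathcal C_\sigma$ be a full family of cells of level $<\lambda$ containing all of these. Suppose that $P$ is a $\gamma$-condition with $\gamma>\lambda_k$, and that $p\in P$. By Lemma \ref{lem:force}, there is a $\gamma$-condition $Q\leq P$ that contains an extension of $p$ and forces one of the cells belonging to $\langle k,e\rangle$ and some $v$. We call passing to $Q$ \emph{asking} $\langle k,e\rangle$, and we call $v$ the \emph{answer}. If the conditions go on to decide all of $\mathcal C_\sigma$, then $v=J^{\sigma(B)}(\langle k,e\rangle)$ for their limit $B$.

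\begin{theorem}\label{thm:J}
If $\psr(A)\geq\lambda$, then $\prcat^X(A)\subseteq\cone(J^X)$ on a cone.
\end{theorem}

\begin{proof}
Use Lemma \ref{lem:send} with $\alpha_n=\lambda_n+1$, and Lemma \ref{lem:game} with $G(Z)=J^Z$. Given $\sigma$, list $\mathcal C_\sigma$ with repetitions as $C_0,C_1,\dots$, so that $C_n$ has level at most $\lambda_n$. Round $n$ starts with an $\alpha_n$-condition containing $c_n$, where $c_0$ is empty. Decide $C_n$ and ask $n$, which is possible as $n=\langle k,e\rangle\geq k$. Then choose $c_{n+1}$ to send the answer over $c_n$. The limit is $B=B_f$ for $f=\bigcup_nc_n$, and $D(B)=J^{\sigma(B)}$.
\end{proof}

A \emph{machine} is a Turing machine with oracles $Z$ and $J^Z$. Only calls to $J^Z$ count as \emph{queries}, and the machine attaches a natural number to each query as its \emph{label}. Given the answers to its queries so far, the \emph{next event} of a computation is an output, a further labelled query, or divergence with no further query. The next event can be read from a single value $J^Z(\langle0,i\rangle)$, with $i$ primitive recursive in the machine, the input and the answers so far. Consequently:
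\begin{equation}\label{eq:count}
\text{\emph{the outcome of a computation is primitive recursive in $J^Z$ and a bound on its number of queries.}}
\end{equation}

\begin{definition}\label{def:U}
For $1\leq\delta<\omega_1$, fix a surjection $r\mapsto|r|$ from $\omega$ onto $\delta$. To define $U^Z_{\lambda,\delta}(\langle e,x,r\rangle)$, run machine $e$ on input $x$, and stop it if it attempts a query that would make its labels $r_1,r_2,\dots$ violate
\[|r|\geq|r_1|>|r_2|>\cdots.\]
The value is $y+1$ if the machine outputs $y$ without being stopped, and $0$ otherwise.
\end{definition}

We drop the subscript $\lambda$, and speak of labels as ordinals. Each of these computations makes finitely many queries. On a cone, $X$ computes the order on labels, and so $J^X\leq_{PR}U^X_\delta\in\Delta^0_\lambda(X)$. By \eqref{eq:count}, $U^X_1\equiv_{PR}J^X$.

\begin{lemma}\label{lem:U}
Let $1\leq\delta\leq\delta'<\omega_1$. On a cone, $U^X_\delta\leq_{PR}U^X_{\delta'}$, and $U^X_{\delta'}\leq_{PR}U^X_\delta$ if and only if $\delta'<\delta\cdot\omega^\omega$.
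\end{lemma}

\begin{proof}
We may assume that $X$ computes the translations between the numberings involved, and ordinal arithmetic on them. The first reduction follows by translating labels.

Next we show that $U^X_{\delta\cdot\omega}\leq_{PR}U^X_\delta$. Given $\langle e,x,r\rangle$, find $m$ with $|r|<\delta\cdot m$. The labels pass downwards through the blocks $[\delta\cdot j,\delta\cdot(j+1))$ with $j<m$. Given the answers so far, find the next event from $J^X$. Suppose that it is a permitted query with label $\delta\cdot j+\rho$, where $\rho<\delta$. Call $U^X_\delta$, with bound $\rho$, on a machine that resumes the computation and removes the summand $\delta\cdot j$ from each label. This machine outputs the list of answers as soon as the computation halts, is stopped, or reaches a lower block. The value $0$ signals divergence. After at most $m$ such calls we know the outcome, so the procedure is primitive recursive in $U^X_\delta$. By induction $U^X_{\delta\cdot\omega^k}\leq_{PR}U^X_\delta$ for all finite $k$, which covers every $\delta'<\delta\cdot\omega^\omega$.

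Now let $\delta'\geq\delta\cdot\omega^\omega$. Say that a total function has \emph{cost $\rho$} if some machine computes it, with $Z=X$, using strictly decreasing labels below $\rho$. Then $U^X_\delta$ has cost $\delta\cdot\omega$. Indeed, find the first event with label $2\cdot|r|+2$, simulate a query labelled $\rho$ with label $2\cdot\rho+1$, and find the event after it with label $2\cdot\rho$.

A function obtained by one composition or primitive recursion from functions of cost $\rho$ calls them a number $m$ of times that is known from the input. Adding $\rho\cdot(m-1-i)$ on the left to the labels of the $i$th call, for $i<m$, shows that it has cost $\rho\cdot\omega$. So every function primitive recursive in $U^X_\delta$ has cost $\delta\cdot\omega^k$ for some finite $k$.

If $U^X_{\delta'}\leq_{PR}U^X_\delta$, then $U^X_{\delta'}$ thus has cost $|r|$ for some $r$ in the numbering of $\delta'$. So does $x\mapsto U^X_{\delta'}(\langle x,x,r\rangle)$, say by machine $e$. Then $U^X_{\delta'}(\langle e,e,r\rangle)=U^X_{\delta'}(\langle e,e,r\rangle)+1$, a contradiction.
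\end{proof}

If $\theta=\omega^{\omega\cdot\varepsilon}$, then $\theta\cdot\omega^\omega=\omega^{\omega\cdot(\varepsilon+1)}$. So the ordinals of this form index the PR-degrees of the functions $U^X_\delta$ without repetition.

Now let $\psr(A)=\lambda$. For $\beta<\lambda$, a \emph{$\beta$-class over $c$} is a maximal set of elements of $A\setminus c$ that satisfy the same $\Sin\beta$ formulas over $c$. As $A$ is countable, each class is $\Pin{\beta+1}$-definable over $c$.

\begin{definition}\label{def:depth}
For $S\subseteq A\setminus c$, define the relation $\dep_c(S)\leq\rho$ by recursion on $\rho$. It holds if $S$ meets only finitely many orbits over $c$, or if there is $\beta<\lambda$ such that every $\beta$-class $K$ over $c$ satisfies $\dep_c(S\cap K)\leq\rho'$ for some $\rho'<\rho$. Let $\dep_c(S)$ be the least such $\rho$, or $\infty$ if there is none. Put $\dep(c)=\dep_c(A\setminus c)$.

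The \emph{depth} $\delta(A)$ is the least ordinal $\delta\geq1$ such that, for some $c_0$, we have $\dep(c)\leq\delta$ for all $c\supseteq c_0$. If there is none, then $\delta(A)=\infty$.
\end{definition}

Compare the unstable $\lambda$-sequences of \cite{gr}, which are infinite branches through a similar tree of types. By induction, $\dep_c$ is monotone under inclusion, and its ordinal values are countable. If $\dep_c(S)>\rho$, then $S$ meets infinitely many orbits over $c$, and for every $\beta<\lambda$ some $\beta$-class $K$ has $\dep_c(S\cap K)\geq\rho$. If $\dep_c(S)=\infty$, then we can have $\dep_c(S\cap K)=\infty$. If $\delta(A)=\infty$, then every tuple has an extension $c$ with $\dep(c)=\infty$.

The following is Theorem \ref{thm:main}(iii) and (iv).

\begin{theorem}\label{thm:limit}
Let $\psr(A)=\lambda$. On a cone, $\prcat^X(A)=\cone(\Delta^0_\lambda(X))$ if $\delta(A)=\infty$, and $\prcat^X(A)=\cone(U^X_{\delta(A)})$ otherwise.
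\end{theorem}

\begin{proof}
When $\delta(A)<\infty$, let $\theta$ be the largest ordinal $\omega^{\omega\cdot\varepsilon}\leq\delta(A)$. By Lemma \ref{lem:U}, the functions $U^X_\theta$, $U^X_{\delta(A)}$ and $U^X_{\delta(A)+1}$ have the same PR-degree.

\medskip
\emph{Computing isomorphisms:} For $\delta(A)=\infty$ we use Fact \ref{fact:upper}. Otherwise, fix $c_0$ such that $\dep(c)\leq\delta(A)$ for all $c\supseteq c_0$. By extending $c_0$, we may assume that every orbit over $c_0$ is $\Sin\lambda$-definable over $c_0$. Each such orbit is then defined by a single disjunct, of level below $\lambda$.

Let $B$ be an $X$-punctual copy, and fix a tuple corresponding to $c_0$. We continue from this pair by back-and-forth. Suppose that $b$ corresponds to $c\supseteq c_0$. For a new $a\in A$, the elements $y$ such that $by$ corresponds to $ca$ form a $\Sigma^0_{\lambda_k}(X)$ set. On a cone, $X$ computes $k$ and an index of this set from $c$, $a$ and $b$. So $J^X$ finds such a $y$ primitive recursively.

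For a new $y\in B$, the following machine finds $a$ such that $by$ corresponds to $ca$. It keeps a set $S\subseteq A\setminus c$ known to contain all such $a$, starting with $S=A\setminus c$. If $\dep_c(S)=\rho>0$, it takes $\beta$ as in Definition \ref{def:depth}, and finds the $\beta$-class $K$ whose defining formula is true of $by$ in $B$. These formulas are all $\Pin{\beta+1}$, so one query suffices. The machine labels that query $\rho$ and replaces $S$ by $S\cap K$. If $\dep_c(S)=0$, one last query, labelled $0$, selects among the finitely many orbits that meet $S$.

Only countably many sets $S$ arise, so on a cone $X$ supplies all the depths and formulas. The labels decrease and are at most $\delta(A)$. Hence each back-and-forth step is primitive recursive in $U^X_{\delta(A)+1}$, and so are the resulting isomorphism and its inverse.

\medskip
\emph{What must be encoded:} For the other inclusion, Theorem \ref{thm:J} shows that every degree in the spectrum is above $J^X$. This settles the case $\theta=1$. In the remaining cases, by \eqref{eq:count}, it suffices to encode a bound on the number of queries.
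\begin{itemize}
\item If $\delta(A)<\infty$ and $\theta>1$, let $G(Z)(n)$ be the number of queries made in the computation defining $U^Z_\theta(n)$. For $n=\langle e,x,r\rangle$ put $\rho_n=1+|r|+1$, and note that $\rho_n<\theta\leq\delta(A)$.
\item If $\delta(A)=\infty$, fix one of the countably many machines and ignore its labels. Let $\dom G$ consist of those $Z$ for which it halts on all inputs, and let $G(Z)(n)$ be the number of its queries on input $n$. Put $\rho_n=\infty$.
\end{itemize}
For each $c$ and $n$, choose a shortest $c^+\supseteq c$ with $\dep(c^+)>\rho_n$, or with $\dep(c^+)=\infty$ in the second case. Its length $L(c,n)$ depends only on $n$ and the orbit of $c$.

Number the orbits of the finite tuples of $A$, and define a decoder as follows. Let $\ell_0=0$. Given $\ell_n$, let $c$ correspond to $(0,\dots,\ell_n-1)$. Let $i$ be the number of the orbit corresponding to $(0,\dots,L(c,n))$, and put $D(B)(n)=\ell_{n+1}=i+1$. By Lemma \ref{lem:game}, it suffices to build, for a given continuous $\sigma:\Mod\to\dom G$, a copy $B$ with $D(B)\geq G(\sigma(B))$.

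\medskip
\emph{Construction:} Every condition used will be a $\gamma$-condition for some $\gamma<\lambda$. Round $n$ starts with a condition $P$ containing a tuple $c_n$, where $c_0$ is empty. Take $c^+$ for $c_n$ and $n$, lengthen $P$ to $|c^+|+1$, and let $S=A\setminus c^+$. Throughout the round we maintain:
\begin{equation}\label{eq:inv}
\text{for every }y\in S,\text{ some tuple in }P\text{ extends }c^+y.
\end{equation}
We follow the computation whose queries are counted by $G(\sigma(B))(n)$, in a sequence of steps. The first step has \emph{target} $\rho_n$. Each later step handles one query. Its target is $1+\rho$ if the query is labelled $\rho$, except that all targets are $\infty$ when $\delta(A)=\infty$. In a step we do the following.
\begin{enumerate}[label=(\arabic*)]
\item Let $C$ be the next cell in a fixed list of $\mathcal C_\sigma$. Choose $\gamma<\lambda$ such that $P$ is a $\gamma$-condition, $\gamma$ exceeds $\lambda_0$ and the level of $C$, and $\gamma>\lambda_k$ if the query to be handled is $\langle k,e\rangle$.
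\item Choose a $\gamma$-class $K$ over $c^+$ such that $\dep_{c^+}(S\cap K)$ is at least the target. Choose $y\in S\cap K$, and $p\in P$ extending $c^+y$.
\item Decide $C$, ask the query if there is one, and ask for the next event. This gives a $\gamma$-condition $Q\leq P$ containing an extension of $p$. Replace $P$ by $Q$, and $S$ by $S\cap K$.
\end{enumerate}
The choice in (2) is possible because ordinal targets strictly decrease, and $\dep(c^+)$ exceeds the first of them. When the targets are $\infty$, the depth of $S$ remains $\infty$. The set of $y'$ such that some tuple in $Q$ extends $c^+y'$ is $\Sin\gamma$-definable over $c^+$ and contains $y$. It therefore contains $K$, and \eqref{eq:inv} is preserved.

If the next event is a query that the computation is allowed to make, we take another step. Otherwise we end the round as follows. The last target was positive, so $S$ meets infinitely many orbits over $c^+$. Choose $y\in S$ such that the number $i$ of the orbit of $c^+y$ is at least the length of $P$ and at least the number of queries handled in this round. By \eqref{eq:inv}, some $p\in P$ extends $c^+y$. Extend $p$ to a tuple $c_{n+1}$ of length $i+1$ containing $n$, and lengthen $P$ to $i+1$.

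\medskip
\emph{Verification:} Infinitely many steps are taken in all. So the conditions decide every cell in $\mathcal C_\sigma$, they have a limit $B$, and all answers are correct for $\sigma(B)$. Every round ends. For ordinal targets this is because they decrease. For infinite targets, an endless round would show that the machine does not halt on input $n$ with oracle $\sigma(B)$, although $\sigma(B)\in\dom G$.

Thus $f=\bigcup_nc_n$ is an enumeration, and $B=B_f$ by Lemma \ref{lem:force}(b). By induction, the decoder finds $\ell_n=|c_n|$ and reads the number $i$ chosen in round $n$. Hence $D(B)(n)=i+1>G(\sigma(B))(n)$.
\end{proof}

\section{Degrees of punctual categoricity}\label{sec:degrees}

It remains to show that the spectra in Theorem \ref{thm:main} are distinct and that all of them occur. The first lemma is the usual exact pair argument.

\begin{lemma}\label{lem:ideal}
Let $I$ be a nonempty countable set of functions, closed under $\oplus$ and downwards under $\leq_{PR}$. If $f\notin I$, then some degree in $\cone(I)$ is not above $f$.
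\end{lemma}

\begin{proof}
List $I$ as $g_0,g_1,\dots$, and the primitive recursive schemes as $\Psi_0,\Psi_1,\dots$. We build $d:\omega^2\to\omega$ whose $e$th column is a finite variant of $g_e$. Before step $e$ we have fixed the first $e$ columns and finitely many other values. Filling in the rest with zeros gives some $d^*\in I$, so $\Psi_e^{d^*}\neq f$. Fix the finitely many values of $d^*$ used at one point of disagreement, and then complete column $e$ using $g_e$.
\end{proof}

So $\cone(I)$ determines $I$, and it has a least element exactly when $I$ has a greatest PR-degree. The set $\Delta^0_\alpha(X)$ has no greatest PR-degree, because $\langle e,x\rangle\mapsto\Psi^g_e(x)$ is computable from $g$ but not primitive recursive in $g$. By Lemma \ref{lem:U}, the spectra therefore form a strictly decreasing sequence, with each comparison holding on a cone. The sequence begins
\[\cone(X)\supsetneq\cone(\Delta^0_1(X))\supsetneq\cone(\Delta^0_2(X))\supsetneq\cdots,\]
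and at each countable limit $\lambda$ it continues
\[\cone(J^X_\lambda)\supsetneq\cone(U^X_{\lambda,\omega^\omega})\supsetneq\cone(U^X_{\lambda,\omega^{\omega\cdot2}})\supsetneq\cdots\supsetneq\cone(\Delta^0_\lambda(X))\supsetneq\cone(\Delta^0_{\lambda+1}(X))\supsetneq\cdots,\]
where the first dots run through all $\omega^{\omega\cdot\varepsilon}$ with $\varepsilon<\omega_1$.

A pure set is punctually categorical on a cone. By Theorem \ref{thm:one}, the successor structure $(\omega,x\mapsto x+1)$ has spectrum $\cone(\Delta^0_1(X))$. There are linear orders of every successor rank \cite{gr}. The limit cases are covered by the next theorem, which completes the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:realise}
Let $\lambda$ be a countable limit ordinal. The well-order $\omega^\lambda$ has rank $\lambda$ and depth $\infty$. For $2\leq\delta<\omega_1$ there is a partial order $A$ of rank $\lambda$ with $\delta\leq\delta(A)\leq1+\delta$.
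\end{theorem}

\begin{proof}
We use two consequences of Ash's calculation of the back-and-forth relations on countable ordinals \cite[\S15.3]{ak00}.
\begin{enumerate}[label=(O\arabic*)]
\item All nonzero multiples $\omega^\gamma\cdot\mu$ of $\omega^\gamma$ satisfy the same $\Sin\gamma$ sentences.
\item For each $\gamma<\lambda$ there is $\beta<\lambda$ such that two ordinals satisfying the same $\Sin\beta$ sentences leave the same remainder on division by $\omega^\gamma$, and either both or neither lie below $\omega^\gamma$.
\end{enumerate}
Satisfying the same $\Sin\gamma$ sentences is preserved by ordered sums and disjoint unions, since the back-and-forth game can be played on each piece separately.

\medskip
\emph{The order $\omega^\lambda$:} By (O2), every orbit is definable at a level below $\lambda$. Given $c$, let $S_k$ be the set of elements $\omega^\gamma$ above all entries of $c$ with $\lambda_k\leq\gamma<\lambda$. These sets decrease with $k$, and each meets infinitely many orbits. By (O1), $S_k$ lies in a single $\lambda_k$-class over $c$. So the rank is $\lambda$, and induction on $\rho$ shows that $\dep_c(S_k)>\rho$ for all $k$.

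\medskip
\emph{The partial order $A$:} A \emph{chain} is a sequence $t=((k_1,\rho_1),\dots,(k_m,\rho_m))$, possibly empty, with
\[0=k_0<k_1<\dots<k_m<\omega\qquad\text{and}\qquad\delta=\rho_0>\rho_1>\dots>\rho_m.\]
Put $k(t)=k_m$ and $\rho(t)=\rho_m$. Fix an injection $\pi:\omega\times\delta\to\omega\setminus\{0,1\}$, and let
\[\xi(t)=\omega^{\lambda_{k_m}}+\omega^{\lambda_{k_{m-1}}}\cdot\pi(k_m,\rho_m)+\dots+\omega^{\lambda_{k_0}}\cdot\pi(k_1,\rho_1).\]
For $t'\supseteq t$, the coefficient of $\omega^{\lambda_{k(t)}}$ in $\xi(t')$ is $1$ if $t'=t$, and otherwise codes the next pair of $t'$. The lower terms of $\xi(t')$ depend only on $t$. Let $A$ be the disjoint union of infinitely many copies of each well-order $\xi(t)$, with different components incomparable. The orbit of a tuple is determined by which entries are comparable, the types of their components, and their positions in them. By (O2), $\psr(A)\leq\lambda$.

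Fix $c$. Let $T_t$ be the union of the components that miss $c$ and have type $\xi(t')$ for some $t'\supseteq t$. Let $S_t$ be the set of least elements of these components.

\medskip
\emph{The lower bound:} By (O1), $S_t$ lies in a single $\lambda_{k(t)}$-class over $c$. If $\rho(t)>0$, then $S_t$ meets infinitely many orbits. Taking $t=((k,1))$ with $k$ large shows that $\psr(A)=\lambda$.

We claim that $\dep_c(S_t)\geq\rho(t)$. Given $\rho<\rho(t)$ and $\beta<\lambda$, extend $t$ by a pair $(k,\rho)$ with $\lambda_k\geq\beta$, obtaining $t'$. Then $S_{t'}\subseteq S_t$ lies in one $\beta$-class, and it has depth at least $\rho$ by induction. So $\dep_c(S_t)>\rho$, proving the claim. The empty chain gives $\dep(c)\geq\delta$.

\medskip
\emph{The upper bound:} Apply (O2) with $\gamma=\lambda_{k(t)}+1$ to the component of an element and to the segment below that element. For the resulting $\beta$, each $\beta$-class meets $T_t$ either inside a single orbit over $c$, or inside $T_{t'}$ for an extension $t'$ of $t$ by one pair. By induction, $\dep_c(T_t)\leq1+\rho(t)$. For the empty chain, increase $\beta$ so that it also isolates each element of the finitely many components that meet $c$. This gives $\dep(c)\leq1+\delta$.
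\end{proof}

Taking $\delta=\omega^{\omega\cdot\varepsilon}+1$ realises the spectrum $\cone(U^X_{\lambda,\omega^{\omega\cdot\varepsilon}})$. We can now read off the global picture.

\begin{corollary}\label{cor:final}
\begin{enumerate}[label=(\roman*)]
\item Compared by reverse inclusion on a cone, the primitive recursive categoricity spectra of countable structures are well-ordered in type $\omega_1\cdot\omega_1$.
\item A structure has a degree of punctual categoricity on a cone if and only if it is punctually categorical on a cone, or it has limit rank and countable depth. Every other structure has no such degree on a cone.
\item The degrees of punctual categoricity on a cone are exactly the PR-degree of $X$ and those of the functions $U^X_{\lambda,\omega^{\omega\cdot\varepsilon}}$, for countable limit $\lambda$ and countable $\varepsilon$.
\end{enumerate}
\end{corollary}

Thus a structure of successor rank never has a non-trivial degree of punctual categoricity on a cone, although it always has a degree of categoricity there \cite{cht17}. At limit ranks both behaviours occur without any coding. The ordinal $\omega^\omega$ has no degree of punctual categoricity on a cone. By contrast, an $\aleph_0$-categorical structure of rank $\omega$ has finitely many orbits of elements over each tuple. Its depth is therefore $1$, and its degree of punctual categoricity on a cone is that of $J^X_\omega$.

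\end{document}
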